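# Variable-Length Feedback Codes with Termination: The Second-Order Term via Posterior Matching on Ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a variable-length feedback code with termination (VLFT code), the transmitter decides when transmission ends. Polyanskiy, Poor, and Verdú (2011) determined the logarithm of the largest size of such a code up to a gap of order $\log N$, where $N$ is the average length. We close this gap for every discrete memoryless channel of capacity $C>0$ and every error probability $\epsilon\in[0,1)$, by showing that
$$\log M_{\mathrm t}^*(N,\epsilon)=\frac{NC}{1-\epsilon}+\theta\log N+O(1).$$
The coefficient $\theta$ is explicit and takes exactly the values $0$, $1/4$, and $1/2$. It is $1/2$ for the binary symmetric channel and $0$ for the binary erasure channel. The code is deterministic and has polynomial complexity. It applies posterior matching to the rank of the message in a shared list. The converse shows that an efficient code must concentrate its termination time, which limits the information that this time can carry. The expansion also holds for binary-input channels with continuous outputs.

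## I. Introduction

Feedback cannot raise the capacity $C$ of a discrete memoryless channel (DMC) [1], but it can greatly shorten the codes that approach it. The largest gains come from letting the length depend on the noise. Burnashev [2] found the error exponent of such variable-length feedback (VLF) codes. Polyanskiy, Poor, and Verdú [3] studied their largest size $M^*(N,\epsilon)$ at average length $N$ and fixed error probability $\epsilon$.

In a VLF code the receiver decides when to stop, and the second-order term for this class is now known. If the largest divergence $C_1$ between two rows of the channel is finite and $\epsilon\in(0,1)$, then
$$\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\frac{C}{C_1}\log N+o(\log N).\tag{1}$$
Achievability is due to Yavas and Tan [4], and the converse to Yavas [5].

The paper [3] also introduces VLF codes with termination (VLFT codes), in which the transmitter decides when to stop. This class models links on which the end of a packet is signalled reliably, and it contains incremental-redundancy schemes with ideal error detection. It has been used as a benchmark for such schemes [6] and extended to joint source-channel coding [7]. Zero error is possible, and the largest code size satisfies [3]
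$$\frac{NC}{1-\epsilon}+O(1)\le\log M_{\mathrm t}^*(N,\epsilon)\le\frac{NC+\log N}{1-\epsilon}+O(1).\tag{2}$$
The lower bound is proved there for $\epsilon=0$ and extends to $\epsilon>0$ by giving up at time zero.

The gap in (2) arises because the termination time itself carries information. The upper bound allows it the largest entropy of a nonnegative integer with mean $N$, while the lower bound assigns it no value. To our knowledge, the coefficient of $\log N$ has not been determined, even for the binary symmetric channel (BSC).

Our code comes from posterior matching [8], [9], which splits the messages among the channel inputs in capacity-achieving proportions. The small-enough-difference (SED) encoders of [10]–[12] do this deterministically. Our starting point is their recent treatment by Yavas [13]. There, a balanced partition gives every message a log-posterior drift of at least $C$, and a surrogate process turns this drift into a sharp first-passage bound. Messages with equal accumulated log-likelihood ratio are handled in groups, which keeps the complexity polynomial.

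That analysis follows the posterior of the true message until it is close to one. With termination, the true message only has to reach the top of the receiver's list, and its posterior may then still be of order $N^{-1/2}$. We therefore carry the drift argument over from the posterior to the rank.

### A. Main Contributions

1. *The second-order term for every DMC.* We determine $\log M_{\mathrm t}^*(N,\epsilon)$ up to $O(1)$ for all $\epsilon\in[0,1)$, assuming only $C>0$ (Theorem 1). Inputs that no capacity-achieving distribution uses can change the answer.

2. *Posterior matching on ranks.* We give a zero-error code whose state is a single integer. It sends each integer $g$ in expected time at most $(\log g)/C+O(1)$. For binary inputs the additive constant is zero (Theorem 2).

3. *A converse that measures the value of the termination time.* Its value is at most the logarithm of the part of the information density that the output does not reveal (Theorem 3).

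**Table I.** Coefficient of $\log N$ in the expansion of the log code size.

| Reference | Code class | Type of bound | Coefficient |
|---|---|---|---|
| [4], [5] | VLF, $C_1<\infty$ | both | $-C/C_1$ |
| [3] | VLFT | achievability | $0$ |
| [3] | VLFT | converse | $1/(1-\epsilon)$ |
| **This paper** | **VLFT, every DMC** | **both, to $O(1)$** | $\theta\in\{0,\frac14,\frac12\}$ |

### B. Paper Organization

Sections II and III define the coefficient $\theta$, the code class, and the scheme. Section IV states the results. Sections V and VI prove achievability and the converse. Section VII treats complexity, and Section VIII gives extensions. Two supporting proofs are in the appendices.

## II. Notation and Definitions

Logarithms are natural. We write $\mathbb N=\{1,2,\dots\}$, $[n]=\{1,\dots,n\}$, $a^+=\max\{a,0\}$, and $a^-=(-a)^+$. The letter $c$ denotes a positive constant that depends only on the channel and may change from line to line. Terms $O(1)$ may also depend on $\epsilon$.

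The channel has finite alphabets $\mathcal X,\mathcal Y$, rows $P_x$, and capacity $C>0$. Every output is assumed reachable, and $\mathbb E_x$ denotes expectation over $Y\sim P_x$. We use three standard facts [14, Sec. 4.5]:

- All capacity-achieving input distributions induce the same output distribution $Q$.
- $Q$ is strictly positive.
- $D_x\triangleq D(P_x\|Q)\le C$ for all $x$, with equality whenever some capacity-achieving distribution uses $x$.

Define
$$\imath(x;y)=\log\frac{P_x(y)}{Q(y)},\qquad \mathcal X^*=\{x:D_x=C\},$$
and let $\imath(x^n;y^n)=\sum_t\imath(x_t;y_t)$. Let $\mathcal X^\dagger\subseteq\mathcal X^*$ be the set of inputs used by at least one capacity-achieving distribution, and let $r=|\mathcal X^\dagger|$. By convexity, some capacity-achieving distribution $P^*$ has support exactly $\mathcal X^\dagger$. Its backward channel is $P^*(x|y)=P^*(x)e^{\imath(x;y)}$.

**Definition 1 (Singularity).** The set $\mathcal X^\dagger$ is *singular* if, for each $y$, all positive values among $\{P_x(y):x\in\mathcal X^\dagger\}$ coincide. In that case $\ell(y)$ denotes the corresponding common value of $\imath(x;y)$. For all $x\in\mathcal X$ and $y$ with $P_x(y)>0$ we then put
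$$\zeta(x,y)=\imath(x;y)-\ell(y).$$

In the singular case $\zeta$ vanishes on $\mathcal X^\dagger$, and $\sum_yQ(y)\ell(y)=C$.

**Definition 2 (Termination coefficient).**

- $\theta=0$ if $\mathcal X^\dagger$ is singular and $\zeta$ vanishes on all of $\mathcal X^*$.
- $\theta=1/4$ if $\mathcal X^\dagger$ is singular, $\zeta$ does not vanish on all of $\mathcal X^*$, and $\mathbb E_x[\zeta(x,Y)]=0$ for every $x\in\mathcal X^*$.
- $\theta=1/2$ in all other cases.

## III. Problem Formulation and Preliminaries

**Definition 3 (VLFT code [3]).** Let $W$ be uniform on $[M]$. An $(N,M,\epsilon)$-VLFT code consists of

1. common randomness $V$, independent of $W$;
2. encoders $X_t=\mathsf f_t(V,W,Y^{t-1})$;
3. a stopping time $\tau\ge0$ of the filtration $\mathcal F_t=\sigma(V,W,Y^t)$, with $\mathbb E[\tau]\le N$;
4. a decoder $\hat W=\mathsf g_\tau(V,Y^\tau)$, with $\mathbb P[\hat W\ne W]\le\epsilon$.

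The largest $M$ for which such a code exists is $M_{\mathrm t}^*(N,\epsilon)$.

The only difference from a VLF code is that $\tau$ may depend on $W$. We use the same definition for other message sets and distributions.

### A. Posterior Matching on Ranks

For a distribution $P$ on $\mathcal X$, list the pairs $(x,j)$ with $P(x)>0$ and $j\in\mathbb N$ in increasing order of $j/P(x)$. Break ties by a fixed order on $\mathcal X$. Let $\operatorname{pos}_P(x,j)\in\mathbb N$ be the position of $(x,j)$. This map is a bijection. Every initial segment of the list contains each $x$ in proportion $P(x)$, up to a bounded number of entries.

The scheme sends an integer $G_0\in\mathbb N$. It has one parameter, a period $b\in\mathbb N$.

1. *Partitioning and encoding.* Given the current rank $G_t$, find $(x,j)$ with $\operatorname{pos}_{P^*}(x,j)=G_t$, and send $X_{t+1}=x$.

2. *Update.* On seeing $Y_{t+1}=y$, set $G_{t+1}=\operatorname{pos}_{P^*(\cdot|y)}(x,j)$.

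3. *Termination.* Let $T$ be the first $t\in\{0,b,2b,\dots\}$ with $G_t\le b$. Terminate at $\tau=T+G_T-1$.

4. *Decoding.* Compute $T=b\lfloor\tau/b\rfloor$ and $G_T=\tau-T+1$. The pair $(G_{t+1},Y_{t+1})$ determines $(x,j)$ and hence $G_t$, so $G_0$ is recovered without error.

For binary inputs we use a simpler rule in place of step 3. The encoder terminates as soon as $G_t=1$, and otherwise applies steps 1 and 2 to $G_t-1$. The decoder runs backward from $G_\tau=1$.

Up to rounding, steps 1 and 2 are posterior matching for the improper prior $1/g$, a shape that Bayes' rule followed by sorting preserves. For uniform binary $P^*$, step 1 is the odd-even partition of Spencer and Winkler [15]. The integer update is that of Duda's asymmetric numeral systems [16], used as in bits-back coding [17]. Repeatedly re-indexing the receiver's uncertainty goes back to Ahlswede [18] and to Ooi and Wornell [19].

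## IV. Main Result

**Theorem 1 (Second-order term).** For every DMC with $C>0$ and every $\epsilon\in[0,1)$, as $N\to\infty$,
$$\log M_{\mathrm t}^*(N,\epsilon)=\frac{NC}{1-\epsilon}+\theta\log N+O(1).\tag{3}$$
The lower bound is attained by a deterministic code. Its encoder and decoder use an expected number of arithmetic operations that is polynomial in $\log M$.

The code has two phases. A *systematic phase* sends $\Theta(\log M)$ symbols without feedback and sorts the messages by likelihood. A *matching phase* then sends the rank of the true message, at the following cost.

**Theorem 2 (Sending an integer).** For every DMC with $C>0$ there are constants $b$ and $c_0$ such that the scheme of Section III-A satisfies
$$\mathbb E[\tau\mid G_0=g]\le\frac{\log g}{C}+c_0\qquad\text{for all }g\in\mathbb N.\tag{4}$$
For a binary-input channel with any output alphabet, the binary rule satisfies (4) with $c_0=0$.

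The gain $\theta\log N$ is created in the systematic phase. Given the outputs, the log-likelihood of the true message is spread over a range of order $N^\theta$. Its rank is therefore smaller than its inverse posterior by a factor of that order.

**Remark 1 (Examples).** The BSC and the Z-channel have $\theta=1/2$. So does every channel with $C_1<\infty$: its entries are all positive, so singularity would force $C=0$. Noiseless channels and the binary erasure channel have $\theta=0$. The other two cases also occur.

(i) Take the rows $(\frac12,\frac12,0,0)$, $(0,0,\frac12,\frac12)$, and $(1-2a,a,a,0)$, where $a\in(0,\frac13)$ gives the third row entropy $\log2$. Then $Q$ is uniform and all three inputs lie in $\mathcal X^*$. Any use of the third input makes the first output likelier than the second, so it is not in $\mathcal X^\dagger$. Here $\ell\equiv C=\log2$ and $\theta=1/4$.

(ii) Take the erasure channel with rows $(\frac12,\frac12,0)$ and $(0,\frac12,\frac12)$. Add the row $(a,1-a,0)$, where $a\in(0,\frac13)$ gives this row entropy $(a+\frac12)\log2$. The new input lies in $\mathcal X^*$. It raises the erasure probability above $\frac12$, so it is not in $\mathcal X^\dagger$. Its mean of $\zeta$ is $(\frac12-a)\log2\ne0$. Adding it thus raises $\theta$ from $0$ to $1/2$.

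**Remark 2 (Non-asymptotic bounds).** On every binary-input channel, Theorem 2 sends $M\ge2$ equiprobable messages without error in expected time at most $(\log M!)/(MC)<(\log M)/C$.

On the BSC with crossover probability $p$, one can first send the $K$ message bits uncoded and rank the messages by Hamming distance from the output. This gives
$$\mathbb E[\tau]\le K+\frac1C\sum_{d=0}^K\binom Kdp^d(1-p)^{K-d}\log\sum_{i\le d}\binom Ki.$$

### A. Comparison with the Literature

Theorem 1 shows that the upper bound in (2) is never tight, and that the lower bound is tight exactly when $\theta=0$. For $C_1<\infty$ and $\epsilon>0$, comparison with (1) shows that letting the transmitter stop is worth $(\frac12+\frac C{C_1})\log N+o(\log N)$ nats.

The value $1/2$ has known relatives. It is the gain of one-to-one source codes over prefix codes [20]. It is also the third-order coefficient of fixed-length channel coding for nonsingular channels [21], [22], and Section V-C uses the same anti-concentration mechanism. Singular channels are known to behave differently in fixed-length coding [23] and in channel synthesis [24]. Section VI perturbs $Q$ on the scale $N^{-1/2}$, a device also used in [22].

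## V. Analysis of the Scheme

### A. Supporting Results

**Lemma 1 (Balanced lists).** If the support of $P$ has at most $r$ points, then
$$\frac{j}{P(x)}-(r-1)\le\operatorname{pos}_P(x,j)\le\frac{j}{P(x)}.$$

*Proof.* Put $s=j/P(x)$. Count the pairs up to and including $(x,j)$. Exactly $j=sP(x)$ of them have first entry $x$. For each other $x'$ in the support, the count lies between $sP(x')-1$ and $sP(x')$. Summing gives the claim. ∎

**Lemma 2 (Visits to an interval).** Let $S_t$, $t\ge0$, be a random walk with i.i.d. steps in $[-B,B]$ whose mean has absolute value at least $\mu>0$. For every closed unit interval $I$, the sum $\sum_{t\ge0}\mathbb P[S_t\in I]$ is at most a constant depending only on $B$ and $\mu$.

**Lemma 3 (Anti-concentration).** Let $\xi_1,\dots,\xi_n$ be i.i.d. and symmetric, with $\mathbb P[|\xi_1|>h]\ge q>0$ for some $h>0$. For every closed unit interval $I$,
$$\mathbb P\Big[\sum_t\xi_t\in I\Big]\le \frac{c(h)}{\sqrt{nq}},$$
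where $c(h)$ depends only on $h$.

Lemmas 2 and 3 are standard; see Appendix A.

### B. Bound on the Matching Phase

This subsection proves Theorem 2. Apply the upper bound of Lemma 1 to $P^*(\cdot|y)$ and the lower bound to $P^*$. This gives
$$G_{t+1}\le\frac{j}{P^*(x|y)}=\frac{j}{P^*(x)}e^{-\imath(x;y)}\le(G_t+r-1)\,e^{-\imath(X_{t+1};Y_{t+1})}.\tag{5}$$
The input $X_{t+1}$ is $\mathcal F_t$-measurable and lies in $\mathcal X^\dagger$. Hence
$$\mathbb E[\imath(X_{t+1};Y_{t+1})\mid\mathcal F_t]=C\tag{6}$$
for every message. This is the counterpart of the per-message drift in [13].

*a) Binary inputs.* Here $r=2$, and (5) is applied to $G_t-1$. So $G_{t+1}\le G_te^{-\imath(X_{t+1};Y_{t+1})}$. Since $G_t\ge1$, we obtain $\imath(X^t;Y^t)\le\log g$ for all $t\le\tau$.

By (6), $C\,\mathbb E[\min\{\tau,m\}]\le\log g$ for every $m$. Letting $m\to\infty$ proves the claim. The argument does not use finiteness of $\mathcal Y$.

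*b) A surrogate process.* For general $r$, let
$$\kappa=\frac{r}{e^{C/2}-1},\qquad U(g)=\log g-\frac\kappa g\quad(g>0).$$
The function $U$ is increasing, and $U\ge-\kappa$ on $\mathbb N$. By (5), (6), and Jensen's inequality, on the event $\{G_t=g'\}$,
$$\mathbb E[U(G_{t+1})\mid\mathcal F_t]\le\log(g'+r)-C-\frac{\kappa e^C}{g'+r}\le U(g')-C+\frac{r+\kappa}{g'}-\frac{\kappa e^C}{g'+r}.$$
We have $r+\kappa=\kappa e^{C/2}$. If $g'\ge\kappa$, then also $g'+r\le g'e^{C/2}$, so the last two terms have a nonpositive sum. For any $g'\ge1$ their sum is at most $r+\kappa$.

Let $J$ be the number of times $t<T$ with $G_t<\kappa$. Sum the drift bounds up to $\min\{T,m\}$ and let $m\to\infty$. This yields
$$C\,\mathbb E[T]\le\log g+\kappa+(r+\kappa)\,\mathbb E[J].\tag{7}$$

*c) Visits to small ranks.* Let
$$\rho=\max_{x\in\mathcal X^\dagger}\mathbb E_x\big[e^{-\imath(x;Y)/2}\big]=\max_{x\in\mathcal X^\dagger}\sum_y\sqrt{P_x(y)Q(y)}.$$
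Since $D_x=C>0$ on $\mathcal X^\dagger$, we have $\rho<1$. By (5),
$$\mathbb E[\sqrt{G_{t+1}}\mid\mathcal F_t]\le\rho(\sqrt{G_t}+\sqrt r).$$
Iterating gives, for all $i\ge0$,
$$\mathbb E[\sqrt{G_{t+i}}\mid\mathcal F_t]\le\sqrt{G_t}+\frac{\sqrt r}{1-\rho}.$$
Choose $b=\lceil4(\sqrt\kappa+\sqrt r/(1-\rho))^2\rceil$.

Call a block $\{ib,\dots,(i+1)b-1\}$ *marked* if it precedes $T$ and contains a time with $G_t<\kappa$. Condition on the past at the first such time. By Markov's inequality, $G_{(i+1)b}\le b$ with probability at least $1/2$, and in that case $T=(i+1)b$.

The expected number of marked blocks is therefore at most $2$, and $\mathbb E[J]\le2b$. Now (7) and $\tau<T+b$ prove (4). ∎

### C. Bound on the Systematic Phase

Let $n=\lfloor\log M/\log(2|\mathcal X|)\rfloor$, and take $M$ large enough that $n\ge4$. Put $\delta=n^{-1/2}$. For an input $x_0$, let $P^\delta=(1-\delta)P^*+\delta1_{x_0}$.

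We define a distribution $\pi$ on *labels* $(k,x^n)$. Given $k$, the letters are independent. The first $k$ have law $P^\delta$ and the rest have law $P^*$. We choose $k$ and $x_0$ according to the channel.

- **(a)** If $\theta=0$ or $\mathcal X^\dagger$ is not singular, then $k=0$, and $x_0$ is not needed.
- **(b)** If $\theta=1/4$, then $k=n$, and $x_0\in\mathcal X^*$ is an input on which $\zeta$ does not vanish.
- **(c)** If $\mathcal X^\dagger$ is singular and $\theta=1/2$, then $k$ is uniform on $[n]$, and $x_0\in\mathcal X^*$ satisfies $\mathbb E_{x_0}[\zeta(x_0,Y)]\ne0$.

In cases (b) and (c), $x_0\notin\mathcal X^\dagger$.

Give each label $\lfloor2M\pi(k,x^n)\rfloor$ *slots*. At most $n|\mathcal X|^n\le M$ labels have positive probability, so there are at least $M$ slots. Assign the messages to distinct slots.

The encoder sends the word $x^n$ of its slot. Both terminals then list all slots in decreasing order of $\imath(x^n;Y^n)$, with a fixed tie-breaking rule. Let $G_0$ be the position of the true slot.

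**Lemma 4 (Systematic phase).** $\mathbb E[\log G_0]\le\log M-nC-\theta\log n+c$.

*Proof. Step 1: reduction to a concentration bound.* Define
$$\Gamma(x^n,y^n)=e^{\imath(x^n;y^n)}\,\pi\big\{(\bar k,\bar x^n):\imath(\bar x^n;y^n)\ge\imath(x^n;y^n)\big\}.$$
Then $G_0\le2Me^{-\imath(X^n;Y^n)}\Gamma(X^n,Y^n)$. Every transmitted letter lies in $\mathcal X^*$, so $\mathbb E[\imath(X^n;Y^n)]=nC$. The law of the true label is at most $2\pi$. By Jensen's inequality,
$$\mathbb E[\log G_0]\le\log(4M)-nC+\log\bar\Gamma,\tag{8}$$
where $\bar\Gamma$ is the mean of $\Gamma$ when the label has law $\pi$.

Introduce the finite measure
$$\nu(k,x^n,\bar k,\bar x^n,y^n)=\pi(k,x^n)\,\pi(\bar k,\bar x^n)\prod_{t=1}^n\frac{P_{x_t}(y_t)P_{\bar x_t}(y_t)}{Q(y_t)}.$$
On its support let $\xi_t=\imath(\bar x_t;y_t)-\imath(x_t;y_t)$ and $\Sigma=\sum_t\xi_t$. Substituting the definitions gives
$$\bar\Gamma=\int e^{-\Sigma}1\{\Sigma\ge0\}\,d\nu\le2\sup_I\nu[\Sigma\in I],\tag{9}$$
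where $I$ ranges over closed unit intervals. It remains to bound this supremum by $cn^{-\theta}$.

Given $(k,\bar k)$, the measure $\nu$ is a product over letters. A factor has mass $1$ if at least one of its two input laws is $P^*$. If both are $P^\delta$, it has mass $1+\delta^2\chi$, where $\chi=\sum_y(P_{x_0}(y)-Q(y))^2/Q(y)$. Any product of factors thus has mass at most $e^\chi$.

*Step 2: case (a).* Here $\nu$ is a probability measure, which settles $\theta=0$. Suppose that $\mathcal X^\dagger$ is not singular. The $\xi_t$ are then i.i.d., symmetric, and nonzero with a fixed positive probability. Lemma 3 gives $cn^{-1/2}$.

*Step 3: case (b).* After normalization, the $\xi_t$ are again i.i.d. and symmetric. Choose $y_0$ with $P_{x_0}(y_0)>0$ and $\zeta(x_0,y_0)\ne0$. Choose $x\in\mathcal X^\dagger$ with $P_x(y_0)>0$.

The triple $(x,x_0,y_0)$ has probability at least $c\delta$ and gives $\xi_t=\zeta(x_0,y_0)$. Lemma 3 yields $c(n\delta)^{-1/2}=cn^{-1/4}$.

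*Step 4: case (c).* Fix $k$ and consider $\bar k\ge k$. By singularity, $\xi_t=0$ for $t>\bar k$.

For $k<t\le\bar k$, the factor is a probability measure under which $\bar x_t\sim P^\delta$, $y_t\sim P_{\bar x_t}$, and $\xi_t=\zeta(\bar x_t,y_t)$. So $\xi_t$ is zero with probability $1-\delta$. Otherwise it is a copy of $\zeta(x_0,Y)$ with $Y\sim P_{x_0}$.

As $\bar k$ increases, $\Sigma$ therefore follows a lazy random walk. The walk waits a mean time $1/\delta$ between steps, and its steps are bounded with nonzero mean. By Lemma 2, its expected number of visits to $I$ is at most $c/\delta$, from any starting point.

Each pair $(k,\bar k)$ has weight $n^{-2}$. Integrating over the first $k$ letters and summing over $k$ gives
$$\nu[\Sigma\in I,\ \bar k\ge k]\le n\cdot n^{-2}e^\chi\frac c\delta\le cn^{-1/2}.$$
Exchanging the two labels changes the sign of $\Sigma$ and handles $\bar k<k$. Together with (8) and (9), this proves the lemma. ∎

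### D. Proof of Achievability in Theorem 1

Run the systematic phase and then send $G_0$ by Theorem 2. The decoder recovers $G_0$, the slot, and the message without error. By Lemma 4 and $\log n=\log\log M+O(1)$,
$$\mathbb E[\tau]\le n+\frac{\mathbb E[\log G_0]}C+c_0\le\frac{\log M-\theta\log\log M}{C}+O(1).$$

For $\epsilon>0$, let $\lfloor\epsilon M\rfloor$ messages terminate at time zero, as in [3]. Use the code above for the others, which form a fraction at most $1-\epsilon+1/M$. The error probability is at most $\epsilon$, and
$$\mathbb E[\tau]\le(1-\epsilon)\frac{\log M-\theta\log\log M}{C}+O(1).$$
This is at most $N$ for $M=\lfloor\exp(\frac{NC}{1-\epsilon}+\theta\log N-A)\rfloor$, when the constant $A$ and then $N$ are large enough. ∎

## VI. Converse

### A. A Non-Asymptotic Bound

We allow a nonuniform message, which will be useful in Section VIII.

**Theorem 3.** Let $W$ have law $P_W$ on a finite set, and put $h(W)=-\log P_W(W)$ and $H=\mathbb E[h(W)]$. Consider a VLFT code with $\mathbb E[\tau]<\infty$, and let $\mathcal E=\{\hat W=W\}$ have probability $p>0$.

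Let $R$ be a strictly positive distribution on $\mathcal Y$. Let $u:\mathcal Y\to[-B,B]$ have mean at least $\mu>0$ under $R$. Define
$$\jmath_t=\sum_{s\le t}\log\frac{P_{X_s}(Y_s)}{R(Y_s)},\qquad S_t=\sum_{s\le t}u(Y_s),\qquad z=\mathbb E|\jmath_\tau-S_\tau|+\mathbb E|h(W)-H|.$$
Then, with a constant $A$ depending only on $B$ and $\mu$,
$$\mathbb E[h(W)1_{\mathcal E}]\le\mathbb E[\jmath_\tau]+p\log(1+z)+A.\tag{10}$$

*Proof. Step 1: change of measure.* Let $\mathbb E_R$ refer to outputs that are i.i.d. with law $R$ and independent of $(V,W)$. Every nonnegative $\mathcal F_t$-measurable $F$ satisfies
$$\mathbb E[Fe^{-\jmath_t}]\le\mathbb E_R[F].\tag{11}$$
Taking $F=1\{\tau=t\}$ and summing over $t$ gives $\mathbb E[e^{-\jmath_\tau}]\le1$. Since $-a\le e^{-a}$ for all real $a$,
$$\mathbb E[\jmath_\tau1_{\mathcal E}]\le\mathbb E[\jmath_\tau]+1.\tag{12}$$

*Step 2: one guess per time.* Let
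$$w=4+z,\qquad\psi_t=e^{-|S_t-H|/w},\qquad\Delta=\jmath_\tau-h(W).$$
Apply (11) with $F=1\{\mathsf g_t(V,Y^t)=W\}\,\psi_t/P_W(W)$. For each $(V,Y^t)$ at most one message makes the indicator one, so $\mathbb E_R[F]\le\mathbb E_R[\psi_t]$. Summing over $t$ gives
$$\mathbb E[1_{\mathcal E}e^{-\Delta}\psi_\tau]\le\sum_{t\ge0}\mathbb E_R[\psi_t]\le A_1w.\tag{13}$$
The last step applies Lemma 2 to each interval $[H+i,H+i+1]$, $i\in\mathbb Z$, and sums a geometric series. The constant $A_1$ depends only on $B$ and $\mu$.

*Step 3: the shortfall of the information density.* Let $d^\pm=\mathbb E[\Delta^\pm1_{\mathcal E}]$. Both are finite because $\mathbb E[\tau]<\infty$. Since $\psi_\tau\le1$,
$$\Delta^-\le\log(1+e^{-\Delta}\psi_\tau)+\frac{|S_\tau-H|}{w}.$$
Also $|S_\tau-H|\le|\Delta|+|\jmath_\tau-S_\tau|+|h(W)-H|$. Jensen's inequality on $\mathcal E$ and (13) now give
$$d^-\le p\log\Big(1+\frac{A_1w}p\Big)+\frac{d^-+d^++z}{w}\le p\log w+A_1+1+\frac{d^-+d^+}{w}.\tag{14}$$

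Suppose that $d^->d^+$. As $w\ge4$, (14) first gives $d^-\le2(\log w+A_1+1)$. Hence $2d^-/w\le A_1+3$. Using (14) again gives $d^-\le p\log w+2A_1+4$.

If instead $d^-\le d^+$, then $d^--d^+\le0$. In both cases,
$$d^--d^+\le p\log w+2A_1+4.$$
Finally, $\mathbb E[h(W)1_{\mathcal E}]=\mathbb E[\jmath_\tau1_{\mathcal E}]+d^--d^+$. Combining this with (12) and $w\le4(1+z)$ proves (10). ∎

### B. Proof of the Converse in Theorem 1

Take an $(N,M,\epsilon)$-VLFT code with $N$ large. Then $h(W)=H=\log M$ and $p\ge1-\epsilon$. In each case below we choose $R$ and $u$, and find $\alpha\ge0$ such that
$$\mathbb E[\jmath_\tau]\le NC+c-\alpha,\qquad1+z\le cN^\theta(1+\alpha).\tag{15}$$
The bounds $B$ and $\mu$ will depend only on the channel.

Since $p\log(1+\alpha)\le\alpha$, (10) and (15) give $p\log M\le NC+p\,\theta\log N+c$. Dividing by $p\ge1-\epsilon$ yields the upper bound in (3).

Throughout we use Wald's first- and second-moment identities for martingales stopped at a time of finite mean.

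*a) The case $\theta=1/2$.* Take $R=Q$, $u\equiv C$, and
$$\alpha=\mathbb E\sum_{t\le\tau}(C-D_{X_t}).$$
Then $\mathbb E[\jmath_\tau]=C\,\mathbb E[\tau]-\alpha$, and
$$\jmath_\tau-S_\tau=\sum_{t\le\tau}\big(\imath(X_t;Y_t)-D_{X_t}\big)-\sum_{t\le\tau}(C-D_{X_t}).$$
The first sum is a stopped martingale with second moment at most $cN$. Hence
$$\mathbb E|\jmath_\tau-S_\tau|\le c\sqrt N+\alpha,\tag{16}$$
which gives (15). The bound (16) holds for every channel.

*b) The case $\theta=0$.* Take $R=Q$, $u=\ell$, and the same $\alpha$. Now $\jmath_\tau-S_\tau=\sum_{t\le\tau}\zeta(X_t,Y_t)$.

Only inputs outside $\mathcal X^*$ contribute to this sum. On those inputs $C-D_x$ is bounded away from zero, so their expected number of uses is at most $c\alpha$. Thus $z\le c\alpha$.

*c) The case $\theta=1/4$.* We must also limit the use of $\mathcal X^*\setminus\mathcal X^\dagger$. The next lemma, proved in Appendix B, shows that such use leaves a trace in the output.

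**Lemma 5.** There is a function $\phi:\mathcal Y\to\mathbb R$ with $\mathbb E_x[\phi(Y)]=0$ for $x\in\mathcal X^\dagger$ and $\mathbb E_x[\phi(Y)]\ge1$ for $x\in\mathcal X^*\setminus\mathcal X^\dagger$.

In particular, $\phi$ has mean zero under $Q$. Let $\lambda=N^{-1/2}$ and take
$$R(y)=Q(y)(1+\lambda\phi(y)),\qquad u(y)=\ell(y)-\log(1+\lambda\phi(y)).$$
For large $N$ we have $|\lambda\phi|\le1/2$. Then $R$ is a positive distribution, $u$ is uniformly bounded, and the mean of $u$ under $R$ is at least $C/2$.

From $\log(1+s)\ge s-s^2$ for $|s|\le1/2$, we obtain
$$D(P_x\|R)\le C+\frac cN-a(x),\qquad a(x)\triangleq C-D_x+\lambda\,\mathbb E_x[\phi(Y)].$$
The cost $a(x)$ is zero on $\mathcal X^\dagger$ and at least $\lambda$ on $\mathcal X^*\setminus\mathcal X^\dagger$. For large $N$ it is at least a positive constant outside $\mathcal X^*$. With $\alpha=\mathbb E\sum_{t\le\tau}a(X_t)$, the first bound in (15) follows.

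Again $\jmath_\tau-S_\tau=\sum_{t\le\tau}\zeta(X_t,Y_t)$. We split this sum according to the input.

- Inputs in $\mathcal X^\dagger$ contribute zero.
- Inputs outside $\mathcal X^*$ contribute at most $c\alpha$ in absolute mean.
- Inputs in $\mathcal X^*\setminus\mathcal X^\dagger$ are used at most $\alpha\sqrt N$ times in expectation. On them $\zeta$ has mean zero, so their terms form a stopped martingale with second moment at most $c\alpha\sqrt N$.

Hence $z\le c(N^{1/4}\sqrt\alpha+\alpha)$, which gives the second bound in (15). ∎

## VII. Low-Complexity Encoding and Decoding

We count arithmetic operations, floors, and comparisons on real numbers at unit cost.

*Systematic phase.* We group slots as [12], [13] group messages. A group is specified by $k$ and the joint types of $(x^n,y^n)$ on the first $k$ and the last $n-k$ letters. There are at most $n(n+1)^{2|\mathcal X||\mathcal Y|}$ groups.

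Within a group, all labels have the same information density and the same number of slots. The number of labels is a product of multinomial coefficients. We sort the groups by information density and order each group lexicographically. Enumerative coding [25] then converts between a slot and its rank in polynomial time. The same method, with input types only, assigns messages to slots.

*Matching phase.* A value of $\operatorname{pos}_P$ is a sum of at most $r$ rounded terms. By Lemma 1, the pair at position $g$ satisfies $gP(x)\le j\le(g+r-1)P(x)$. This leaves at most $r$ candidates for each $x$.

Each step of the encoder or decoder therefore takes a number of operations depending only on $r$. The expected number of steps is $O(\log M)$. This completes the proof of Theorem 1.

## VIII. Extensions and Discussion

*a) Continuous outputs.* The expansion (3) holds for every binary-input memoryless channel with $C>0$ and an arbitrary output alphabet. Replace probabilities by densities. Both inputs lie in $\mathcal X^\dagger$. So $\theta=0$ if the two densities agree almost everywhere on their common support, and $\theta=1/2$ otherwise.

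The information density is at most $-\log\min_xP^*(x)$ and satisfies $\mathbb P[\imath\le-s]\le e^{-s}$. It thus has finite variance, and in the singular case $\ell$ is bounded and nonnegative. These facts are all that Theorem 3 and cases a) and b) of Section VI-B require. Achievability uses only case (a) of Lemma 4 and the binary part of Theorem 2.

In particular, the binary-input Gaussian channel has $\theta=1/2$. We make no complexity claim for the systematic phase in this setting.

*b) Feedback used only for termination.* If complexity is ignored, (3) can be attained on a DMC with inputs that do not depend on past outputs. The systematic phase already has this property. We replace the matching phase by a weighted version of the random coding argument in [3].

Give each slot an independent sequence with i.i.d. letters of law $P^*$. Let $\Lambda_t(g)$ be the information density accumulated in this phase by the slot of rank $g$, and write $\Lambda_t=\Lambda_t(G_0)$. Terminate when $G_0$ is the unique maximizer of $\Lambda_t(g)-\log g$.

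Given the true sequence and the outputs, the competing values $\Lambda_t(g)$ share one law, under which $e^{\Lambda_t(g)}$ has mean one. The expected number of competitors with $g\le G_0e^{\Lambda_t(g)-\Lambda_t}$ is thus at most $G_0e^{-\Lambda_t}$. Given $G_0$, the phase therefore has mean length at most
$$\sum_{t\ge0}\mathbb E\min\{1,G_0e^{-\Lambda_t}\}.$$
Let $\sigma$ be the first time with $\Lambda_t\ge\log G_0$. By Wald's identity, the terms before $\sigma$ contribute at most $(\log G_0+c)/C$. Each later term is at most $e^{-(\Lambda_t-\Lambda_\sigma)/2}$, so these contribute at most $1/(1-\rho)$.

This reproduces (4) on average over the codebook. Every codebook is error-free on termination, so some fixed codebook does at least as well.

*c) Lossless joint source-channel coding.* Let $W$ consist of $K$ i.i.d. symbols from a finite source with entropy $H_S$ that is not uniform on its support. On every DMC with $C>0$, the least expected length $N_K$ of a zero-error VLFT code satisfies
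$$CN_K=KH_S-\tfrac12\log K+O(1).$$
This replaces the $O(\log K)$ remainder that follows from [7].

For achievability, rank the source words by probability. The expected log-rank is $KH_S-\frac12\log K+O(1)$ by [20], and Theorem 2 applies. For the converse, we may assume $N=O(K)$. Use Theorem 3 with $p=1$, the bound (16), and $\mathbb E|h(W)-H|=O(\sqrt K)$.

*d) Summary.* We have determined the largest size of a VLFT code up to a constant factor for every DMC of positive capacity. The termination time is worth $0$, $\frac14\log N$, or $\frac12\log N$ nats, according to Definition 2. Posterior matching on ranks attains this value at polynomial cost. We have not identified the constant term in (3), and channels with infinite input alphabets remain to be treated.

## Appendix A: Proofs of Lemmas 2 and 3

*Lemma 2.* Apply the strong Markov property at the first visit to $I$. The sum is then at most $\sum_{t\ge0}\mathbb P[|S_t-S_0|\le1]$. For $t\ge2/\mu$, the event in the $t$-th term requires a deviation of at least $t\mu/2$ from the mean. Hoeffding's inequality bounds its probability by $e^{-t\mu^2/(8B^2)}$, which is summable. ∎

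*Lemma 3.* Write $\mathcal Q(\xi,l)=\sup_s\mathbb P[s\le\xi\le s+l]$. The Kolmogorov–Rogozin inequality [26] states that independent variables satisfy
$$\mathcal Q\Big(\sum_t\xi_t,l\Big)\le A_0\Big(\sum_t\big(1-\mathcal Q(\xi_t,l)\big)\Big)^{-1/2},$$
where $A_0$ is an absolute constant.

An interval of length $2h$ misses $(h,\infty)$ or $(-\infty,-h)$. By symmetry, $1-\mathcal Q(\xi_t,2h)\ge q/2$. Apply the inequality with $l=2h$, and cover $I$ by $\lceil1/(2h)\rceil$ intervals of that length. ∎

## Appendix B: Proof of Lemma 5

Let $\mathcal L$ be the linear span of $\{P_x:x\in\mathcal X^\dagger\}$. Let $\mathcal K$ be the convex hull of $\{P_x:x\in\mathcal X^*\setminus\mathcal X^\dagger\}$, which we may assume nonempty.

Suppose that they meet. Then $\sum_xv(x)P_x=\sum_xv'(x)P_x$, where $v$ is a distribution on $\mathcal X^*\setminus\mathcal X^\dagger$ and $v'$ is a real vector supported on $\mathcal X^\dagger$. Summing over outputs shows that $v'$ has total mass one.

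For small $\eta>0$, the vector $P^*+\eta(v-v')$ is then a distribution on $\mathcal X^*$ with output $Q$. Its mutual information is $C$, yet it uses an input outside $\mathcal X^\dagger$. This is a contradiction.

The compact convex set $\mathcal K$ is therefore disjoint from the subspace $\mathcal L$. Some linear functional vanishes on $\mathcal L$ and is positive on $\mathcal K$. Rescaling it gives $\phi$. ∎
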